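\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[top=25truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inum}{\sqrt{-1}}

\begin{document}
\title{Complete solutions and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subharmonic weight function on the canonical bundle of a Riemann surface
determines a Toda system, which generalizes the Hitchin equation for cyclic
Higgs bundles. Extending a theorem of Li--Mochizuki, Miyatake proved that this
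system has exactly one complete solution, provided that the surface is
hyperbolic or the weight is not identically $-\infty$. He also proved that, on
the disc and on the plane, complete solutions converge monotonically along
decreasing families of weights. We give a short self-contained proof of these
results. An integration by parts shows that a complete solution dominates the
Poincar\'e metric of the disc, or a cusp metric at the end of the plane. The
squared distance between two complete solutions then satisfies a
Keller--Osserman inequality which does not involve the weight, and an explicit
barrier forces it to vanish. The same computation gives monotonicity and the
interior estimate needed for existence.
\end{abstract}

{\small\noindent\textbf{MSC---} 35J47, 31A05, 53C07}

\section{Introduction and main theorems}\label{sec1}
Li--Mochizuki \cite{LM} proved the existence and uniqueness of a complete
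harmonic metric on the cyclic Higgs bundle of a holomorphic $r$-differential
$q$, assuming $q\neq0$ when the surface is not hyperbolic. The scalar case
goes back to Wan \cite{Wan}, Wan--Au \cite{WA} and Li \cite{Li}. Miyatake
\cite{Miy}, continuing \cite{MiyDisc}, extended the theorem by replacing
$\frac1r\log|q|^2$ with an arbitrary subharmonic weight function. Our aim is
to give an elementary proof of all three main theorems of \cite{Miy}. We first
recall the equation.

Let $X$ be a connected Riemann surface. Fix an integer $r\geq2$, a square root
of the canonical bundle $K_X$, and a smooth Hermitian metric $h_\ast$ on
$K_X$. A \emph{subharmonic weight function} is a function
$\varphi:X\to[-\infty,\infty)$ such that $\varphi-\log h_\ast(dz,dz)$ is
subharmonic in every holomorphic coordinate $z$. We allow
$\varphi\equiv-\infty$. To a diagonal Hermitian metric $h=(h_1,\dots,h_r)$ on
$\K_r\coloneqq\bigoplus_{j=1}^rK_X^{(r+1-2j)/2}$ we attach the metrics
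\begin{align*}
H_j\coloneqq h_j^{-1}\otimes h_{j+1}\quad(1\leq j\leq r-1),\qquad
H_0=H_r\coloneqq h_r^{-1}\otimes h_1\otimes(e^{-\varphi}h_\ast)^{-r}
\end{align*}
on $K_X^{-1}$, the last of which may be degenerate and discontinuous. The
equation, introduced in \cite{MiyEq,MiyDir}, is
\begin{align}
\inum F_{h_j}+\vol(H_{j-1})-\vol(H_j)=0\quad(1\leq j\leq r-1).\label{global}
\end{align}
Here $F_{h_j}$ is the curvature and
$\vol(H)=\inum H(\partial_z,\partial_z)\,dz\wedge d\bar z$. A \emph{solution
associated with $\varphi$} is a continuous $h$ with $\det(h)=1$ which satisfies
\eqref{global} in the sense of distributions. It is \emph{complete} if
$H_1,\dots,H_{r-1}$ define complete distances on $X$, and \emph{real} if
$h_{r+1-j}=h_j^{-1}$ for all $j$. We put $n\coloneqq\lfloor r/2\rfloor$ and
\begin{align*}
B_\rho\coloneqq\{z\in\C\mid|z|<\rho\},\qquad\D\coloneqq B_1,\qquad
E_R\coloneqq\{z\in\C\mid|z|>R\}.
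\end{align*}

\begin{theo}\label{T1}
For every $X$ and every $\varphi$, there is at most one complete solution
associated with $\varphi$.
\end{theo}

\begin{theo}\label{T2}
Suppose that $X$ is hyperbolic or that $\varphi\not\equiv-\infty$. Then a
complete solution $h$ associated with $\varphi$ exists, and it is real. If
$X=\C$, $R>0$, and $h^{>R}$ is the complete solution on $E_R$ associated with
$\varphi|_{E_R}$, then
\begin{align*}
\lim_{z\to\infty}h_j/h_j^{>R}=1\quad(1\leq j\leq r).
\end{align*}
In particular, $h$ and $h^{>R}$ are mutually bounded on $\C\setminus B_{R_1}$
for every $R_1>R$.
\end{theo}

\begin{theo}\label{T3}
For $0<\epsilon<1$, let either $X=\D$ and $X_\epsilon=B_{1-\epsilon}$, or
$X=X_\epsilon=\C$. Let $\varphi_\epsilon$ be subharmonic weight functions on
$X_\epsilon$ which decrease pointwise, as $\epsilon\searrow0$, to a
subharmonic weight function $\varphi$ on $X$, with $\varphi\not\equiv-\infty$
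if $X=\C$. Let $h_\epsilon$ and $h$ be the complete solutions associated with
$\varphi_\epsilon$ and $\varphi$. Then $h_\epsilon\to h$ locally uniformly and
monotonically: for $1\leq j\leq n$, the metric $h_{\epsilon,j}$ increases to
$h_j$ and $h_{\epsilon,r+1-j}$ decreases to $h_{r+1-j}$.
\end{theo}

These are Theorems 1--3 of \cite{Miy} with two small additions. The ratio in
Theorem \ref{T2} tends to $1$, where \cite{Miy} asserts mutual boundedness,
and the weights $\varphi_\epsilon$ in Theorem \ref{T3} need not be smooth.

The uniqueness proofs in \cite{LM,Miy} work in the geometry of the unknown
metrics $H_j$. They use Simpson's inequality for the Higgs field and the
Cheng--Yau maximum principle to show that two complete solutions are mutually
bounded, and then the Omori--Yau maximum principle to show that they agree.
For general $\varphi$, the paper \cite{Miy} develops weak versions of both
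principles, using stochastic completeness, Laplacian comparison and Greene--Wu
smoothing. It proves existence first for regular weights, gluing subsolutions
and supersolutions in the case of the plane, and then for all weights by
approximation.

We use none of these tools. Completeness enters our estimates at only one
point: a cut-off argument bounds $H_j$ from below by an explicit hyperbolic
metric $g$ (Lemma \ref{schwarz}). The function
$f=\sum_j(\log(h_j'/h_j))^2$ formed from two complete solutions then satisfies
\begin{align*}
\partial_z\partial_{\bar z}f\geq c\,g f^2
\end{align*}
for some $c>0$ (Lemma \ref{difference}), because the only term containing
$\varphi$ has a favourable sign. Since the right-hand side is superlinear, an
explicit barrier controls $f$ with no prior bound on its growth (Lemma
\ref{KO}). A truncation of $f$ gives the monotonicity in Theorem \ref{T3}. The
same computation for a single solution gives an interior bound (Lemma
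\ref{interior}), so one exhaustion argument proves existence on both the disc
and the plane, directly for singular weights.

The individual techniques are classical. For smooth metrics, Lemma
\ref{schwarz}\,(i) is a case of Yau's Schwarz lemma \cite{Yau2}; see
\cite[Section 2]{DL} for such comparisons in the study of Higgs bundles. We
prove it by the cut-off argument of Yau's $L^2$ Liouville theorem \cite{Yau1}.
The barrier method is due to Keller \cite{Kel} and Osserman \cite{Oss}. The
idea that superlinear absorption yields existence and uniqueness without
growth conditions is that of Brezis \cite{Bre}, and the test function in Lemma
\ref{interior} is of the kind used in \cite{BP,Bre}. Lemma \ref{difference} is
a quantitative form of the familiar subharmonicity of the distance between
harmonic metrics (cf.~\cite{Don}). From \cite{LM,Miy} we keep the curvature
bound \eqref{curv}, the exhaustion of the disc with hyperbolic boundary
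values, and the use of uniqueness to obtain reality and to descend from the
universal cover.

Section \ref{sec2} fixes notation and lists the textbook facts that we use.
Section \ref{sec3} contains the proofs.

\medskip
\noindent{\bf AI Declaration.} The arguments and the text of this paper were
produced by an AI system (Claude, Anthropic).

\section{Background}\label{sec2}
\subsection{The equation in a coordinate}
Let $L\coloneqq\partial_z\partial_{\bar z}$ and
$V\coloneqq\{x\in\R^r\mid x_1+\dots+x_r=0\}$. Indices are read modulo $r$.
Differential inequalities are meant in the sense of distributions. Norms,
gradients and integrals are Euclidean.

On a coordinate domain we write $\varphi$ for the subharmonic function
$\varphi-\log h_\ast(dz,dz)$, and $H_j$ for $H_j(\partial_z,\partial_z)$. Let
$e^{w_j}$ be the squared $h_j$-norm of $(dz)^{(r+1-2j)/2}$; the sign ambiguity
of this local frame does not affect $w_j$. A solution is then a continuous
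$V$-valued function $w=(w_1,\dots,w_r)$ such that
\begin{align}
Lw_j=H_{j-1}-H_j\quad(1\leq j\leq r),\qquad
H_j=\begin{cases}e^{w_{j+1}-w_j}&(1\leq j\leq r-1),\\
e^{r\varphi+w_1-w_r}&(j=0,r).\end{cases}\label{toda}
\end{align}
The equation for $j=r$ follows from the others by summation. A vector in $V$
is determined by its consecutive differences, so \eqref{toda} is equivalent to
\begin{align}
L\log H_j=2H_j-H_{j-1}-H_{j+1}\quad(1\leq j\leq r-1).\label{toda2}
\end{align}
In particular, every solution satisfies
\begin{align}
L\log H_j\leq2H_j\quad(1\leq j\leq r-1).\label{curv}
\end{align}

\subsection{Completeness and pullback}\label{pullback}
A continuous conformal metric lies within a factor $2$ of a smooth one. Hence
two standard properties of smooth metrics carry over: the distance from a
point is a proper function if the metric is complete, and a metric is complete
if and only if its pullback to the universal cover is complete.

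Let $\pi:\widetilde X\to X$ be the universal cover, and put
$K_{\widetilde X}^{1/2}\coloneqq\pi^\ast K_X^{1/2}$. As \eqref{global} is
local, $h$ is a complete solution associated with $\varphi$ if and only if
$\pi^\ast h$ is one associated with $\pi^\ast\varphi$. By uniformization,
$\widetilde X$ is $\D$, $\C$ or the Riemann sphere. We call $X$
\emph{hyperbolic} in the first case.

\subsection{Subharmonic functions and the Poisson equation}\label{facts}
We use the following facts; see \cite{Ran} for the first two and \cite{GT} for
the others.
\begin{enumerate}[(F1)]
\item A subharmonic function on a plane domain is locally bounded above. If it
is not identically $-\infty$, it belongs to $L^p_\loc$ for all $p<\infty$, by
the Riesz decomposition.
\item A continuous function $p$ with $Lp\geq0$ is subharmonic. Thus, if $p$ is
continuous on a bounded open set $U$, if $Lp\geq0$ on $\{p>0\}$, and if
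$\limsup p\leq0$ at every point of $\partial U$, then $p\leq0$.
\item If $u$ is continuous and $Lu\in L^\infty_\loc$, then $u$ is $C^1$, and
$|\nabla u|$ is bounded on a disc in terms of bounds for $|u|$ and $|Lu|$ on a
larger concentric disc. Moreover, $L(F(u))\geq F'(u)Lu$ for every convex $C^1$
function $F$, as one sees by mollifying $u$ and $F$.
\item If $v\in W^{1,2}_0(B_\rho)$, then $e^v\in L^2(B_\rho)$
\cite[Theorem 7.15]{GT}. If also $Lv\in L^2(B_\rho)$, then
$v\in W^{2,2}(B_\rho)$ \cite[Theorem 8.12]{GT}, so $v$ is continuous on
$\overline B_\rho$ and vanishes on the boundary.
\end{enumerate}
By (F1), the right-hand side of \eqref{toda} is locally bounded, so (F3)
applies to every solution. Together with the Arzel\`a--Ascoli theorem and
dominated convergence, this gives:
\begin{enumerate}[(F1)]\setcounter{enumi}{4}
\item Let $w^{(k)}$ be solutions associated with $\varphi_k$ on plane domains
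increasing to $\Omega$. Suppose that $\varphi_{k+1}\leq\varphi_k$, that
$\varphi_k\to\varphi$ pointwise, and that $(w^{(k)})$ is locally uniformly
bounded. Then a subsequence converges locally uniformly to a solution on
$\Omega$ associated with $\varphi$.
\end{enumerate}

\section{Proof}\label{sec3}
\subsection{Preliminaries on two hyperbolic metrics}
We work with two model metrics $g|dz|^2$, each with a proper function
$\tau\geq0$:
\begin{align*}
g_\rho&\coloneqq\frac{\rho^2}{(\rho^2-|z|^2)^2},&
\tau&\coloneqq-\log(1-|z|^2/\rho^2)&&\text{on }B_\rho,\\
g_\infty&\coloneqq\frac1{|z|^2(\log|z|^2)^2},&
\tau&\coloneqq\log\log|z|^2&&\text{on }\overline E_R,\ R\geq4.
\end{align*}
In both cases, differentiation gives
\begin{align}
L\log g=2g,\qquad|\partial_z\tau|^2\leq g,\qquad|L\tau|=g.\label{model}
\end{align}
The first metric is complete. The second has finite area and puts $\infty$ at
infinite distance, and its function $\tau$ is greater than $1$.

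\begin{lemm}\label{schwarz}
Let $H$ be a positive $C^1$ function on a domain $\Omega\subseteq\C$. Suppose
that $L\log H\leq2H$ and that $H|dz|^2$ is complete.
\begin{enumerate}[(i)]
\item If $\Omega=B_\rho$, then $H\geq g_\rho$.
\item Let $R\geq4$ and $0<a\leq1$. If $\Omega\supseteq\overline E_R$ and
$H\geq ag_\infty$ on $\partial E_R$, then $H\geq ag_\infty$ on $E_R$.
\end{enumerate}
\end{lemm}
\begin{proof}
In case (i), let $U\coloneqq B_\rho$ and $G\coloneqq g_\sigma$ with
$\sigma>\rho$. In case (ii), let $U\coloneqq E_R$ and $G\coloneqq ag_\infty$.
In both cases $L\log G\geq2G$ on $U$ and $\int_UG<\infty$. It suffices to show
that $G\leq H$ on $U$; in case (i) we then let $\sigma\searrow\rho$.

Put $p\coloneqq\max\{\log(G/H),0\}$ on $U$ and $p\coloneqq0$ on
$\Omega\setminus U$. This function is locally Lipschitz on $\Omega$, and
\begin{align}
Lp\geq2(G-H)>0\quad\text{on }\{p>0\}.\label{strict}
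\end{align}
The sub-mean value inequality is trivial at the zeros of $p$, so $p$ is
subharmonic on $\Omega$. Since $H=e^{-p}G$ wherever $p>0$, we have
\begin{align*}
\int_\Omega p^2H=\int_Up^2e^{-p}G\leq\int_UG<\infty.
\end{align*}
Let $d$ be the distance from a fixed point for the metric $H|dz|^2$, and let
$\chi_k\coloneqq\max\{1-d/k,0\}$. Then $|\nabla\chi_k|^2\leq H/k^2$ almost
everywhere, and $\chi_k$ has compact support by completeness. Subharmonicity
gives $\int\nabla p\cdot\nabla(\chi_k^2p)\leq0$. By the Cauchy--Schwarz
inequality,
\begin{align*}
\int_\Omega\chi_k^2|\nabla p|^2\leq4\int_\Omega p^2|\nabla\chi_k|^2
\leq\frac4{k^2}\int_\Omega p^2H\longrightarrow0.
\end{align*}
As $\chi_k\nearrow1$, the function $p$ is constant, and \eqref{strict} forces
$p=0$.
\end{proof}

\begin{lemm}\label{KO}
Let $c>0$, and let $f\geq0$ be continuous on $B_\rho$ in case (i) and on
$\overline E_R$, $R\geq4$, in case (ii).
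\begin{enumerate}[(i)]
\item If $Lf\geq cg_\rho f^2$ on $B_\rho$, then $f=0$.
\item If $Lf\geq cg_\infty f^2$ on $E_R$, then $f(z)\to0$ as $z\to\infty$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $T>0$, define $b_T\coloneqq c^{-1}(2T+6)(T-\tau)^{-2}$ on $\{\tau<T\}$. By
\eqref{model} and $\tau\geq0$,
\begin{align*}
Lb_T=b_T\left(\frac{2L\tau}{T-\tau}
+\frac{6|\partial_z\tau|^2}{(T-\tau)^2}\right)
\leq gb_T\frac{2T+6}{(T-\tau)^2}=cgb_T^2.
\end{align*}
In case (i), put $b\coloneqq0$. In case (ii), put $b\coloneqq A/\tau$, with
$A\geq3/c$ so large that $b\geq f$ on $\partial E_R$; then
$Lb\leq Ag(\tau^{-2}+2\tau^{-3})\leq cgb^2$. In both cases
$L(b+b_T)\leq cg(b+b_T)^2$.

Hence $p\coloneqq f-b-b_T$ satisfies $Lp\geq0$ on $\{p>0\}$. It tends to
$-\infty$ as $\tau\to T$, and in case (ii) it is negative on $\partial E_R$.
By (F2), $f\leq b+b_T$ on $\{\tau<T\}$. At each fixed point $b_T\to0$ as
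$T\to\infty$. Thus $f\leq b$, which proves both assertions.
\end{proof}

\subsection{Preliminaries on the difference of two solutions}
\begin{lemm}\label{difference}
Let $w$ and $w'$ be solutions on a plane domain, associated with $\varphi$ and
$\varphi'$. Put
\begin{align*}
\xi\coloneqq w'-w,\qquad m\coloneqq\min_{1\leq j\leq r-1}H_j,\qquad
m'\coloneqq\min_{1\leq j\leq r-1}H_j',\qquad c_r\coloneqq\frac1{3r^6}.
\end{align*}
\begin{enumerate}[(i)]
\item If $\varphi'=\varphi$, then $f\coloneqq|\xi|^2$ satisfies
$Lf\geq c_r\min\{m,m'\}f^2$.
\item If $\varphi'\leq\varphi$ and both solutions are real, then
$f\coloneqq2\sum_{j=1}^n\min\{\xi_j,0\}^2$ satisfies $Lf\geq c_rmf^2$.
\end{enumerate}
In particular, $f$ is subharmonic in both cases.
\end{lemm}
\begin{proof}
In case (i), let $\eta\coloneqq\xi$. In case (ii), where
$\xi_{r+1-j}=-\xi_j$, let
\begin{align*}
\eta_j\coloneqq\min\{\xi_j,0\}\quad\Bigl(1\leq j\leq\frac{r+1}2\Bigr),\qquad
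\eta_j\coloneqq\max\{\xi_j,0\}\quad\Bigl(\frac{r+1}2\leq j\leq r\Bigr).
\end{align*}
For odd $r$, both formulas give $0$ at the middle index. In both cases
$f=|\eta|^2$. For $0\leq j\leq r-1$, put
\begin{align*}
\delta_j\coloneqq\xi_{j+1}-\xi_j,\qquad s_j\coloneqq\eta_{j+1}-\eta_j,\qquad
D_j\coloneqq H_j'-H_j.
\end{align*}
Then $s_j$ lies between $0$ and $\delta_j$. This is trivial in case (i). In
case (ii), it holds when the same truncation is applied at $j$ and $j+1$,
because the truncations are nondecreasing and $1$-Lipschitz. For the remaining
indices we have $s_0=\min\{\delta_0,0\}$ and, if $r$ is even,
$s_n=\max\{\delta_n,0\}$.

By (F3), \eqref{toda} and summation by parts,
\begin{align}
\frac12Lf\geq\sum_{j=1}^r\eta_j(D_{j-1}-D_j)=\sum_{j=0}^{r-1}s_jD_j.
\label{parts}
\end{align}
We have $D_0=e^{w_1-w_r}(e^{r\varphi'+\delta_0}-e^{r\varphi})$, so
$s_0D_0\geq0$ in both cases. For $1\leq j\leq r-1$, we have
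$D_j=H_j(e^{\delta_j}-1)=-H_j'(e^{-\delta_j}-1)$. Since $e^t-1\geq t^3/6$ for
$t\geq0$, it follows that
\begin{align}
s_jD_j\geq\tfrac16ms_j^4\quad\text{if }s_j\geq0,\qquad
s_jD_j\geq\tfrac16m's_j^4\quad\text{if }s_j\leq0.\label{quartic}
\end{align}
Thus every term $s_jD_j$ in \eqref{parts} is nonnegative, and it remains to
find a large one at each point.

Choose $i$ with $|\eta_i|\geq r^{-1/2}|\eta|$. In case (i), $\eta\in V$ gives
$|\eta_i|\leq\sum_{j=1}^{r-1}|s_j|$, so $|s_j|\geq r^{-3/2}|\eta|$ for some
$1\leq j\leq r-1$. In case (ii), we may take $i\leq n$, and then
$2|\eta_i|=\eta_{r+1-i}-\eta_i=\sum_{j=i}^{r-i}s_j$. Hence
$s_j\geq r^{-3/2}|\eta|$ for some $1\leq j\leq r-1$, and only $m$ is needed.
Applying \eqref{quartic} to this $j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\begin{prop}\label{end}
Let $w$ and $w'$ be complete solutions on two plane domains, each containing
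$\overline E_R$ for some $R\geq4$. If their weights agree on $E_R$, then
$w'(z)-w(z)\to0$ as $z\to\infty$.
\end{prop}
\begin{proof}
Choose $0<a\leq1$ with $m,m'\geq ag_\infty$ on the circle $\partial E_R$. By
\eqref{curv} and Lemma \ref{schwarz}\,(ii), these bounds hold on $E_R$. By
Lemma \ref{difference}\,(i), $f=|w'-w|^2$ satisfies
$Lf\geq c_rag_\infty f^2$ there. Now apply Lemma \ref{KO}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Section \ref{pullback}, we may assume that $X$ is simply connected. Let $h$
and $h'$ be complete solutions. The function
$f\coloneqq\sum_j(\log(h_j'/h_j))^2$ equals $|w'-w|^2$ in every coordinate, so
it is subharmonic by Lemma \ref{difference}\,(i).

If $X=\D$, then $m,m'\geq g_1$ by \eqref{curv} and Lemma \ref{schwarz}\,(i).
Hence $Lf\geq c_rg_1f^2$, and $f=0$ by Lemma \ref{KO}\,(i). If $X=\C$, then
$f$ tends to $0$ at infinity by Proposition \ref{end}, and $f=0$ by the
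maximum principle. If $X$ is the sphere, then $f$ is constant, and Lemma
\ref{difference}\,(i) shows that the constant is $0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2} for the unit disc and the complex plane}
\label{existence}
The Dirichlet problem for \eqref{global} was solved in \cite{MiyDir}. We need
only constant boundary values on a disc, for which the direct method suffices.

\begin{lemm}\label{dirichlet}
Let $\varphi$ be subharmonic near $\overline B_\rho$, and let $\beta\in V$.
There is a solution on $B_\rho$ which is continuous on $\overline B_\rho$ and
equals $\beta$ on $\partial B_\rho$.
\end{lemm}
\begin{proof}
With $H_j$ given in terms of $w$ by \eqref{toda}, consider
\begin{align*}
\mathcal E(w)\coloneqq\int_{B_\rho}\Bigl(\frac18|\nabla w|^2
+\sum_{j=0}^{r-1}H_j\Bigr),\qquad w\in\beta+W^{1,2}_0(B_\rho,V).
\end{align*}
Each $H_j$ belongs to $L^2(B_\rho)$ by (F1) and (F4). A minimizing sequence is
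bounded in $W^{1,2}$ by the Poincar\'e inequality, so a subsequence converges
weakly and almost everywhere. By weak lower semicontinuity and Fatou's lemma,
its limit $w$ is a minimizer. Variations in $C_c^\infty(B_\rho,V)$ show that
the distribution $(-Lw_j+H_{j-1}-H_j)_{j=1}^r$ is orthogonal to $V$. It also
takes values in $V$, so it vanishes. Continuity and the boundary values follow
from (F4).
\end{proof}

\begin{lemm}\label{interior}
Let $0<\rho<\sigma$, and let $\varphi\not\equiv-\infty$ be subharmonic on a
domain containing $\overline B_\sigma$. There is a constant $C$ such that
every solution $w$ on $B_\sigma$ associated with $\varphi$ satisfies
$|w|\leq C$ on $B_\rho$.
\end{lemm}
\begin{proof}
Below, $c$ and $C$ denote positive constants independent of $w$. Put
\begin{align*}
f\coloneqq|w|^2,\qquad t_j\coloneqq w_{j+1}-w_j,\qquad
t\coloneqq\max_{0\leq j\leq r-1}t_j,\qquad\psi\coloneqq r|\varphi|.
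\end{align*}
Going around the cycle of indices from a smallest component of $w$ to a
largest one, we get $\max_jw_j-\min_jw_j\leq rt$. Since $w\in V$, this gives
$|w|\leq r^{3/2}t$. As in \eqref{parts},
\begin{align*}
\frac12Lf\geq\sum_{j=0}^{r-1}t_jH_j.
\end{align*}
Every term is at least $-C$, because $xe^x\geq-1$ and $e^{r\varphi}$ is
bounded. A term with $t_j=t$ is at least $te^{t-\psi}\geq0$. If $t\geq2\psi$,
then $te^{t-\psi}\geq te^{t/2}\geq t^4/48$. Hence
$te^{t-\psi}\geq(t^4-16\psi^4)/48$ in all cases, and we obtain
\begin{align}
Lf\geq-C\qquad\text{and}\qquad Lf\geq cf^2-C(1+\psi^4).\label{two}
\end{align}
By (F1), $\psi^4$ is integrable on $B_\sigma$. Fix
$\chi\in C_c^\infty(B_\sigma)$ with $0\leq\chi\leq1$ and $\chi=1$ on
$B_{(\rho+\sigma)/2}$. Testing the second inequality with $\chi^4$, and using
$|L(\chi^4)|\leq C\chi^2$, we find
\begin{align*}
c\int\chi^4f^2\leq C\int\chi^2f+C\leq C\Bigl(\int\chi^4f^2\Bigr)^{1/2}+C.
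\end{align*}
So $f$ is bounded in $L^2(B_{(\rho+\sigma)/2})$ independently of $w$. By the
first inequality in \eqref{two}, $f+C|z|^2$ is subharmonic, and the sub-mean
value inequality bounds $f$ on $B_\rho$.
\end{proof}

\begin{prop}\label{simply}
Let $X=\D$, or let $X=\C$ and $\varphi\not\equiv-\infty$. Then there is a
complete solution associated with $\varphi$.
\end{prop}
\begin{proof}
If $X=\D$ and $\varphi\equiv-\infty$, then $H_j\coloneqq j(r-j)g_1$ is a
complete solution of \eqref{toda2}. We therefore assume that
$\varphi\not\equiv-\infty$.

If $X=\D$, let $g\coloneqq g_1$ and $\rho_k\nearrow1$. If $X=\C$, let
$g\coloneqq g_\infty$ and $6\leq\rho_k\nearrow\infty$. Since $g$ is radial,
Lemma \ref{dirichlet} provides solutions $w^{(k)}$ on $B_{\rho_k}$ with
\begin{align*}
H_j^{(k)}=g\quad\text{on }\partial B_{\rho_k}\quad(1\leq j\leq r-1).
\end{align*}
They are locally uniformly bounded by Lemma \ref{interior}. By (F5), a
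subsequence converges locally uniformly to a solution $w$ on $X$. We show that
$H_j$ is complete for $1\leq j\leq r-1$.

Suppose that $X=\D$. The function $p\coloneqq\log(g_1/H_j^{(k)})$ vanishes on
$\partial B_{\rho_k}$, and $Lp\geq2(g_1-H_j^{(k)})$ by \eqref{curv} and
\eqref{model}. So $p\leq0$ by (F2), and in the limit $H_j\geq g_1$.

Suppose that $X=\C$. By Lemma \ref{interior}, there is $0<a\leq1$, independent
of $k$, such that $H_j^{(k)}\geq ag_\infty$ on $\partial E_4$. The same
argument applies to $p\coloneqq\log(ag_\infty/H_j^{(k)})$ on the annulus
$\{4<|z|<\rho_k\}$. In the limit $H_j\geq ag_\infty$ on $E_4$. In both cases
$H_j$ is complete.
\end{proof}

\subsection{Proof of Theorem \ref{T2} for the general case}
\begin{proof}[Proof of Theorem \ref{T2}]
The hypothesis excludes the sphere. Indeed, if $\varphi\not\equiv-\infty$, the
curvature of $e^{-\varphi}h_\ast$ is a nonnegative measure, whereas the
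canonical bundle of the sphere has negative degree. Thus Proposition
\ref{simply} gives a complete solution on $\widetilde X$ associated with
$\pi^\ast\varphi$. By Theorem \ref{T1}, it is invariant under deck
transformations. By Section \ref{pullback}, it descends to a complete solution
$h$ on $X$.

Replacing $h$ with $(h_r^{-1},\dots,h_1^{-1})$ replaces each $H_j$ with
$H_{r-j}$. This preserves \eqref{toda2} and completeness, so $h$ is real by
Theorem \ref{T1}.

Finally, let $X=\C$. Proposition \ref{end}, applied to $h$ and $h^{>R}$ with
the radius $R+4$, shows that $\log(h_j/h_j^{>R})\to0$ at infinity. This
function is continuous on $E_R$, so it is bounded on $\C\setminus B_{R_1}$ for
every $R_1>R$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
For a fixed holomorphic differential, Li--Mochizuki \cite{LM} showed that the
complete solution is extremal among real solutions. We need a version in which
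the weight varies.

\begin{prop}\label{monotone}
Let $\Omega$ be $B_\rho$ or $\C$. Let $w$ and $w'$ be real solutions on
$\Omega$ associated with $\varphi$ and $\varphi'$. If $\varphi'\leq\varphi$
and $w$ is complete, then $w_j\leq w_j'$ for $1\leq j\leq n$.
\end{prop}
\begin{proof}
We must show that the function $f$ of Lemma \ref{difference}\,(ii) vanishes.
If $\Omega=B_\rho$, then $m\geq g_\rho$ by Lemma \ref{schwarz}\,(i), and $f=0$
by Lemma \ref{KO}\,(i). If $\Omega=\C$, then Lemma \ref{schwarz}\,(ii) gives
$m\geq ag_\infty$ on $E_4$ for some $a>0$. By Lemma \ref{KO}\,(ii), the
nonnegative subharmonic function $f$ tends to $0$ at infinity, so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $w_\epsilon$ and $w$ represent $h_\epsilon$ and $h$, which exist and are
real by Theorem \ref{T2}. For $\epsilon'<\epsilon$, Proposition
\ref{monotone}, applied on $X_\epsilon$ and on $X_{\epsilon'}$, gives
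\begin{align*}
w_{\epsilon,j}\leq w_{\epsilon',j}\leq w_j\quad\text{on }X_\epsilon
\quad(1\leq j\leq n).
\end{align*}
By reality, the family is therefore monotone in the stated sense and locally
uniformly bounded as $\epsilon\searrow0$. By (F5), it converges locally
uniformly along some sequence $\epsilon_k\searrow0$ to a solution
$\widetilde w$ associated with $\varphi$. By monotonicity, the whole family
converges locally uniformly.

Let $1\leq j\leq r-1$. If $X=\D$, Lemma \ref{schwarz}\,(i) gives
$H_{\epsilon,j}\geq g_{1-\epsilon}$, so $\widetilde H_j\geq g_1$. If $X=\C$,
the local bound provides $0<a\leq1$ such that $H_{\epsilon,j}\geq ag_\infty$
on $\partial E_4$ for all $\epsilon\leq1/2$. By Lemma \ref{schwarz}\,(ii),
this inequality holds on $E_4$, so $\widetilde H_j\geq ag_\infty$ there. In
both cases $\widetilde w$ is complete, and Theorem \ref{T1} gives
$\widetilde w=w$.
\end{proof}

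\begin{rem}
Apart from excluding the sphere in Theorem \ref{T2}, the subharmonicity of
$\varphi$ was used only through (F1). Theorem \ref{T1} therefore holds for
every Borel weight that is locally bounded above. Theorem \ref{T2} holds for
such a weight whenever it belongs to $L^4_\loc$ and $X$ is not the sphere.
\end{rem}

\end{document}
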